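\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The largest and the typical index in zero-sum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The index conjecture concerns minimal zero-sum sequences of length $4$ modulo $n$. We study the index at all lengths. For every pair $(k,n)$ we determine, up to an absolute constant factor, the largest index of a minimal zero-sum sequence of length $k$ modulo $n$. For prime $n$ it has order $\min(k,n/k)$. For composite $n$ with least prime factor $q$ it has order $k$ when $k<n/q+q$, and order $n/k$ when $k\ge n/q+q$. We also prove that almost all minimal zero-sum sequences modulo $n$ have index $1$. Their total number, which was studied by Kac and by Dixmier, Erd\H os and Nicolas, is shown to be asymptotic to $\phi(n)p(n)$.
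\end{abstract}

\maketitle

\section{Introduction}

A \emph{sequence} over an abelian group is a finite unordered list $S=(a_1)\cdots(a_k)$ of its elements, with repetitions allowed. Its \emph{length} is $|S|=k$. We call $S$ \emph{zero-sum free} if no nonempty subsequence has sum $0$. We call it a \emph{minimal zero-sum sequence} if its sum is $0$ and every proper subsequence is zero-sum free. Minimal zero-sum sequences will always have length at least $2$. Over $\Z/n$ their length is at most $n$. We write $(x)_n$ for the least nonnegative residue of $x$ modulo $n$.

\begin{defn}
The \emph{index} of a sequence $S=(a_1)\cdots(a_k)$ over $\Z/n$ is
$$\ind(S)=\min_{g\in(\Z/n)^*}\ \frac1n\sum_{j=1}^k (ga_j)_n .$$
\end{defn}

A partition of $n$ into at least two parts is a minimal zero-sum sequence over $\Z/n$. The sequences of index $1$ are the unit multiples of these. The index therefore measures how far a minimal zero-sum sequence is from being a partition. It goes back to Lemke and Kleitman~\cite{KL}, and was developed by Chapman, Freeze and Smith~\cite{CFS} and by Gao~\cite{Gao}.

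Most of what is known concerns very short or very long sequences. The index is $1$ for $k\le3$. The index conjecture (see Ponomarenko~\cite{P}) says that the same holds for $k=4$ when $\gcd(n,6)=1$. Ge~\cite{Ge} proved this, in its reduced form, for $n>10^{20}$. A proof for all $n$ was given by Li, Yuan, Yuan and Zhang~\cite{LYYZ}. At the other end, Savchev and Chen~\cite{SC} and Yuan~\cite{Y} proved that the index is $1$ for $k\ge\lfloor n/2\rfloor+2$. Under restrictions on $n$, Yuan and Li~\cite{YL} and Zeng, Yuan and Li~\cite{ZYL} showed that it is at most $2$ for lengths down to about $n/3$. For every $k$ from $5$ to $\lfloor n/2\rfloor+1$ there are sequences of index greater than $1$. This leaves two basic questions: how large can the index be, and how often does it exceed $1$?

For $2\le k\le n$, let $I(k,n)$ be the largest index of a minimal zero-sum sequence of length $k$ over $\Z/n$. Our first result gives its order of magnitude for every pair $(k,n)$.

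\begin{thm}\label{thm max}
Let $2\le k\le n$. If $n$ is prime, then $I(k,n)\asymp\min(k,n/k)$. If $n$ is composite and $q$ is its least prime factor, then
$$I(k,n)\asymp\begin{cases}k,& \text{if } k<n/q+q,\\[.5ex] n/k,& \text{if } k\ge n/q+q.\end{cases}$$
All implied constants are absolute.
\end{thm}

Thus for composite $n$ the largest index passes from order $n/q$ to order $q$ in a single step, at the length $n/q+q$. For even $n$ this length is the threshold of Savchev, Chen and Yuan. Taking the maximum over $k$, we see that the largest index modulo $n$ has order $\sqrt n$ if $n$ is prime, and order $n/q$ otherwise.

For the second question, let $F(n)$ be the number of minimal zero-sum sequences over $\Z/n$. This is the number of indecomposable nonnegative solutions of
$$x_1+2x_2+\cdots+(n-1)x_{n-1}\equiv0\pmod n .$$
Kac~\cite{Kac} met $F(n)$ as a lower bound for the number of fundamental invariants of binary forms of odd degree $n+2$. He observed that it is at least about $p(n)$, the number of partitions of $n$. Dixmier, Erd\H os and Nicolas~\cite{DEN} proved that $F(n)\gg p(n)\sqrt n/(\log n\log\log n)$. See~\cite{HW,Pom} for the history and further work. We obtain an asymptotic formula.

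\begin{thm}\label{thm count}
Let $\theta=1/4$ if $n$ is even and $\theta=1/2$ if $n$ is odd. Then
$$F(n)=\phi(n)\,p(n)\left(1+O(n^{-\theta})\right).$$
The proportion of minimal zero-sum sequences over $\Z/n$ with index greater than $1$ is $O(n^{-\theta})$.
\end{thm}

The lower bound for $F(n)$ follows quickly from a theorem of Erd\H os and Szalay~\cite{ES}, and we claim no novelty for it. The substance of Theorem~\ref{thm count} is the upper bound. We have not tried to compute the constants in either theorem.

\section{Notation}

For a sequence $S$ we let $\sigma(S)$ be its sum and $\mathsf h(S)$ the largest multiplicity of a term. We let $\Sigma(S)$ be the set of sums of all subsequences, including the empty one. For a set $A$ and an integer $l\ge1$, $lA$ is the $l$-fold sumset. A \emph{character} of $G$ is a homomorphism $\chi:G\to\R/\Z$. For $x\in\R/\Z$, $\{x\}$ is its representative in $[0,1)$ and $\|x\|$ is its distance to $0$. Implied constants are absolute unless we say otherwise.

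Given an integer $h\ge1$, which will bound the multiplicities, put
$$\rho(t)=\max(1,t/h),\qquad \psi(t)=t\rho(t),\qquad w(x)=\min(x,\sqrt{hx}).$$
The increasing functions $\psi$ and $w$ are inverse to each other on $(0,\infty)$. For $c\ge1$ we have
$$c\,\psi(t)\le\psi(ct)\le c^2\psi(t),\qquad \sqrt c\,w(x)\le w(cx)\le c\,w(x).$$
Also $w(x)\ge\sqrt x$ for $x\ge1$. If $\mathsf h(S)\le h$ and $|S|\ge t>0$, then $S$ takes at least $\rho(t)$ distinct values.

Following Erd\H os and Heilbronn~\cite{EH}, for a finite nonempty set $B$ we put
$$\lambda_B(x)=|(B+x)\setminus B|.$$
This function is even and subadditive. Since $\sum_x|(B+x)\cap B|=|B|^2$, we have
\begin{equation}\label{eq sym}
\#\{x:\lambda_B(x)\le|B|/2\}\le2|B|.
\end{equation}

A \emph{graded group} is an abelian group $\Gamma$ with a homomorphism $\nu:\Gamma\to\Z$, the \emph{height}, such that for some $d\ge1$ the image is $d\Z$ and the kernel has order $d$. At most $x$ elements of $\Gamma$ have height in $(0,x]$. A subgroup that contains an element of nonzero height has finite index, and a subgroup of finite index $D$ is graded by $\nu/D$. For a sequence $U$ we write $\nu(U)=\nu(\sigma(U))$, and we call $U$ \emph{positive} if all its terms have positive height.

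We say that $U$ \emph{covers} a real interval $J$ if $\Sigma(U)$ contains every element of $\Gamma$ with height in $J$. If $U$ covers a closed interval $J$, and $\nu(a)$ is positive and at most the length of $J$, then $U\cdot(a)$ covers $J+[0,\nu(a)]$. We refer to this step as \emph{absorbing} $a$.

Let $|G|=n$, and let $\chi$ be a character of $G$ whose kernel has order $d$. Then
$$\Gamma_\chi=\{(t,g)\in\Z\times G:\ \chi(g)=t/n \bmod 1\}$$
is graded by $\nu(t,g)=t$, with the same $d$. The projection $\Gamma_\chi\to G$ is onto, and its kernel is generated by $\kappa=(n,0)$. A preimage of $a\in G$ is called a \emph{lift} of $a$. When we lift a sequence, equal terms receive equal lifts.

We deduce both of our theorems from the following description of zero-sum free sequences.

\begin{thm}\label{thm structure}
There is an absolute constant $C$ with the following property. Let $S$ be a zero-sum free sequence of length $k\ge1$ over an abelian group $G$ of order $n$, with $\mathsf h(S)\le h$. Then there are a character $\chi$ of $G$ and a subsequence $S'$ with $|S'|\ge k-Cw(n/k)$, such that $\chi$ vanishes at no term of $S'$ and
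$$\sum_{a\in S'}\{\chi(a)\}<1 .$$
\end{thm}

For cyclic $G$ and $k>n/2$, the theorem of Savchev and Chen gives this conclusion with $S'=S$. The closest earlier result for shorter sequences is due to Nguyen and Vu~\cite{NV}, who built on Szemer\'edi and Vu~\cite{SV}. For prime $n$ they reached the conclusion after deleting $O((nh)^{6/13}\log^2n)$ terms. These papers also use structure theorems to compare zero-sum free sequences with partitions, on the logarithmic scale. For our purposes the bound must hold for composite $n$ and must decrease with $k$.

\section{Lemmas}

We use three classical results. Scherk's theorem~\cite{Sch} says that if $A,B$ are finite sets containing $0$, and $a+b=0$ with $a\in A$, $b\in B$ forces $a=b=0$, then $|A+B|\ge|A|+|B|-1$. Hence for zero-sum free $S_1\cdots S_r$ we have
\begin{equation}\label{eq scherk}
|\Sigma(S_1\cdots S_r)|-1\ge\sum_i\left(|\Sigma(S_i)|-1\right).
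\end{equation}
Olson's theorem~\cite{O} says that a zero-sum free set of $t$ distinct elements has at least $t^2/9$ nonzero subset sums. Kneser's theorem (see~\cite{TVb}) says that if $\Delta$ is the stabilizer of a sum $A_1+\cdots+A_r$ of finite nonempty sets, then this sum has at least $|\Delta|+\sum_i(|A_i+\Delta|-|\Delta|)$ elements.

\begin{lem}\label{lem sums}
If $S$ is zero-sum free and $\mathsf h(S)\le h$, then $|\Sigma(S)|-1\ge\psi(|S|)/9$.
\end{lem}

\begin{proof}
Splitting $S$ into single terms in \eqref{eq scherk} gives the lower bound $|S|$. Splitting it into $h$ sets and using Olson's theorem and convexity gives $|S|^2/(9h)$.
\end{proof}

\begin{lem}\label{lem kneser}
Let $G$ be a finite abelian group.

\textnormal{(i)} If $0\in A\subset G$, then $lA=\langle A\rangle$ or $|lA|\ge l|A|/2$.

\textnormal{(ii)} For any sequence $S$ over $G$, fewer than $|G|$ terms lie outside the stabilizer of $\Sigma(S)$.
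\end{lem}

\begin{proof}
In (i), if $lA\ne\langle A\rangle$, then $A$ meets at least two cosets of the stabilizer $\Delta$ of $lA$. So $|A+\Delta|-|\Delta|\ge|A|/2$, and we apply Kneser's theorem. For (ii), apply that theorem to the sets $\{0,a\}$, where $a$ runs over the terms of $S$.
\end{proof}

The one deep input is a theorem of Tao and Vu~\cite[Theorem 1.21]{TV}. In the case $d=2$ it says that if $l^2|A|/|lA|$ exceeds an absolute constant, then $lA$ contains a translate of a proper coset progression of rank at most $1$, and is contained in a translate of a bounded dilate of that progression. When $0\in A$, the second translation can be removed by doubling the dilate. This gives the form that we need.

\begin{lem}[Tao--Vu]\label{lem TV}
There is an integer $K\ge1$ with the following property. Let $A$ be a subset of a finite abelian group with $0\in A$, and suppose that $l^2|A|\ge K|lA|$. Then there are a subgroup $H$, an element $x$ and an integer $m\ge1$ such that
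$$lA\subset H+\{jx:|j|\le m\},\qquad m|H|\le K|lA|.$$
\end{lem}

The next lemma finds a set that is nearly invariant under most terms of a zero-sum free sequence. We build it in a random order, rather than by the usual greedy procedure, because this also controls the terms that are used to build it.

\begin{lem}\label{lem random}
Let $S$ be as in Theorem~\ref{thm structure}, and let $r$ be an integer with $2\le r\le k$. There is a set $B\subset G$ such that
$$\frac{\psi(k)}{144r^2}\le|B|\le\frac{4n}{r},\qquad \sum_{a\in S}\lambda_B(a)\le72r\sqrt{n|B|}.$$
\end{lem}

\begin{proof}
Order the terms uniformly at random as $a_1,\dots,a_k$. Put $B_j=\Sigma((a_1)\cdots(a_j))$ and $b_j=|B_j|$. Since $b_j\le b_{j+1}\le2b_j$,
\begin{equation}\label{eq sqrt}
\frac{\lambda_{B_j}(a_{j+1})}{\sqrt{b_j}}=\frac{b_{j+1}-b_j}{\sqrt{b_j}}\le3\left(\sqrt{b_{j+1}}-\sqrt{b_j}\right).
\end{equation}
The set $(B_j+a_j)\setminus B_j$ is contained in $(B_{j-1}+2a_j)\setminus(B_{j-1}+a_j)$. Hence $\lambda_{B_j}(a_j)\le\lambda_{B_{j-1}}(a_j)$, and by \eqref{eq sqrt}
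$$\lambda_{B_j}(a_j)/\sqrt{b_j}\le3\left(\sqrt{b_j}-\sqrt{b_{j-1}}\right).$$
Let $\Lambda_j=b_j^{-1/2}\sum_{a\in S}\lambda_{B_j}(a)$. Given the set of the first $j$ terms, $a_j$ is uniform among them and $a_{j+1}$ is uniform among the others. Therefore
$$\mathbb E\Lambda_j\le3k\,\mathbb E\left(\sqrt{b_{j+1}}-\sqrt{b_{j-1}}\right)\qquad(1\le j<k).$$
Put $t=\lfloor k/r\rfloor\ge k/(2r)$ and sum over $t/2<j\le t$. The total is at most $6k\sqrt n$, so one of these $j$ has $\mathbb E\Lambda_j\le24r\sqrt n$. Applying \eqref{eq scherk} to $r$ disjoint blocks of $j$ terms gives $\mathbb E(b_j-1)\le n/r$.

By Markov's inequality, some ordering has both $\Lambda_j\le72r\sqrt n$ and $b_j\le1+3n/r\le4n/r$. Take $B=B_j$. Since $j\ge k/(4r)$, the lower bound for $|B|$ follows from Lemma~\ref{lem sums}.
\end{proof}

For $S$ as in Theorem~\ref{thm structure} we have $k<n$. Write $R=n/k$ and $\omega=w(R)$, so that $\omega\ge1$ and $\psi(\omega)=R$. If $k\ge\omega$, then
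\begin{equation}\label{eq psi}
\psi(k)=k\rho(k)\ge k\rho(\omega)=n/\omega .
\end{equation}

\begin{lem}\label{lem character}
There is an absolute constant $C_1\ge1$ with the following property. Let $S$ be as in Theorem~\ref{thm structure}, with $k\ge2C_1\omega$. Then there are a nontrivial character $\chi$ of $G$ and a subsequence $Y$ such that
$$|Y|\ge k-C_1\omega,\qquad \sum_{a\in Y}\|\chi(a)\|\le C_1 .$$
\end{lem}

\begin{proof}
Take $r=33K$. We let $C_1$ be large, and implied constants will not depend on it. Let $B$ be given by Lemma~\ref{lem random}, and put
$$b=|B|,\qquad M=72r\sqrt{nb},\qquad\delta=\frac{M}{C_1\omega},\qquad A=\{x\in G:\lambda_B(x)\le\delta\}.$$
Let $Y$ consist of the terms of $S$ that lie in $A$. At most $M/\delta=C_1\omega$ terms are omitted. If $A$ does not generate $G$, we may take any nontrivial character that vanishes on $A$. So assume that $A$ generates $G$.

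By \eqref{eq psi}, $b/\delta\gg C_1\omega\sqrt{\psi(k)/n}\ge C_1$. Hence $l=\lfloor b/(2\delta)\rfloor$ is at least $b/(4\delta)$. By subadditivity and \eqref{eq sym}, $|lA|\le2b$.

At least $k/2$ terms satisfy $\lambda_B(a)\le2M/k$. Let $A_0$ consist of their values and $0$. Then $|A_0|\gg\rho(k)$, and $|\langle A_0\rangle|\gg\psi(k)$ by Lemma~\ref{lem sums}. We have $jA_0\subset A$ for $j=\lfloor k/(2C_1\omega)\rfloor$. So Lemma~\ref{lem kneser}(i) and \eqref{eq psi} give
$$|A|\gg\frac{\psi(k)}{C_1\omega}\ge\frac{n}{C_1\omega^2}.$$
On the other hand, $K|lA|/l^2\le32K\delta^2/b\ll n/(C_1\omega)^2$. Thus Lemma~\ref{lem TV} applies when $C_1$ is large. It gives $H$, $x$ and $m$ with $m|H|\le2Kb<n/4$.

Since $A$ generates $G$, the group $G/H$ is generated by $x$. Its order $N=n/|H|$ exceeds $4$. Let $\chi$ be the character with kernel $H$ and $\chi(x)=1/N$. On $lA$ we have
$$\|\chi\|\le m/N\le2Kb/n<1/4 .$$
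Let $a\in Y$ with $\lambda_B(a)>0$, and put $j_0=l\lfloor\delta/\lambda_B(a)\rfloor\ge b/(8\lambda_B(a))$. Then $ja\in lA$ for $0\le j\le j_0$. As all these multiples have $\|\chi(ja)\|<1/4$, induction gives $\|\chi(ja)\|=j\|\chi(a)\|$. Hence
$$\|\chi(a)\|\le\frac{2Kb}{nj_0}\le\frac{16K\lambda_B(a)}{n}.$$
This also holds if $\lambda_B(a)=0$, since then all multiples of $a$ lie in $A$. Summing over $Y$ gives at most $16KM/n\le1152Kr\le C_1$.
\end{proof}

The next lemma belongs to the line of results on long progressions in subset sums that includes the work of S\'ark\"ozy~\cite{Sar}, Szemer\'edi and Vu~\cite{SV}, and Conlon, Fox and Pham~\cite{CFP}. The greedy procedure and the reduction modulo a term are taken from that literature. Our version allows torsion and repeated terms.

\begin{lem}\label{lem interval}
There is an absolute constant $C_2\ge1$ with the following property. Let $U$ be a sequence over a graded group $\Gamma$ with $\mathsf h(U)\le h$. Suppose that all its heights lie in $(0,L]$, where $L\ge1$, and that $|U|>C_2w(L)$. Then there are a subgroup $\Gamma'$ of finite index $D$, a subsequence $U_1$ of $U$ with terms in $\Gamma'$, and a subsequence $T$ of $U_1$, such that, with $s=\nu(U_1)$,
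$$|U|-|U_1|+|T|\le C_2w(L),\qquad\nu(T)\le s/4,$$
$$\Sigma(U_1)\supset\{\gamma\in\Gamma':\ \nu(T)\le\nu(\gamma)\le s-\nu(T)\}.$$
If $|U|\ge2C_2w(L)$, then also $D\le w(L)$ and $s\ge D\,\psi(|U|)/36$.
\end{lem}

\begin{proof}
The last sentence follows from the rest. Indeed, in that case $|U_1|\ge|U|/2\ge w(L)$. At most $L/D$ elements of $\Gamma'$ have height in $(0,L]$, while $U_1$ takes at least $\rho(w(L))=L/w(L)$ values. So $D\le w(L)$. Similarly $s/D\ge|\Sigma(U_1)|-1\ge\psi(|U|/2)/9$ by Lemma~\ref{lem sums}.

For the rest we use induction on $\lfloor L\rfloor$. Let $\varepsilon=10^{-6}$, let $C_3$ be large in terms of $\varepsilon$, and put
$$C_2=200C_3,\qquad\tau=\lceil C_3w(L)\rceil,\qquad\rho_0=L/w(L).$$
Since $w(L/2)\le w(L)/\sqrt2$, we have $20\tau+C_2w(L/2)\le C_2w(L)$. Suppose that all but $20\tau$ terms have height at most $L/2$, or that all but $20\tau$ terms lie in a proper subgroup. Then we delete the other terms and apply the induction hypothesis with $L/2$. In the second case we use the rescaled height of the subgroup. Some terms remain, so in both cases $L/2\ge1$.

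Now suppose that neither case occurs. We shall take $\Gamma'=\Gamma$, $U_1=U$ and $|T|\le2\tau$. More than $20\tau$ terms have height above $L/2$, so $\nu(T)\le2\tau L\le s/4$ will hold automatically.

Start with $B_0=\{0\}$. Given $B_j$, of size $b_j$, choose an unused term $a$ for which $\delta_j=\lambda_{B_j}(a)$ is largest, and put $B_{j+1}=B_j\cup(B_j+a)$. We claim that for some $j<\tau$
\begin{equation}\label{eq stop}
\delta_j\le\varepsilon b_j\qquad\text{and}\qquad\delta_j^2\le\varepsilon\rho_0b_j .
\end{equation}
We have $b_\tau\le2\tau L\le2\tau^3$. So the first inequality fails at most $\log(2\tau^3)/\log(1+\varepsilon)<\tau/2$ times. Whenever the second fails, $\sqrt{b_j}$ increases by at least $\sqrt{\varepsilon\rho_0}/3$, as in \eqref{eq sqrt}. This happens at most $3\sqrt{2\tau w(L)/\varepsilon}<\tau/2$ times. The claim follows.

Stop at such a $j$, and write $B,b,\delta$ for $B_j,b_j,\delta_j$. Run the procedure again on the unused terms to get a second set $B'$. Let $T$ consist of the terms used in the two runs, so that $B+B'\subset\Sigma(T)$. Let $A$ consist of $0$, the terms outside $T$, and their negatives. Then $A$ generates $\Gamma$, and $\lambda_B\le\delta$ on $A$.

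Let $u$ be a term outside $T$ of largest height. The terms outside $T$ take at least $\rho_0$ values. These have heights in $(0,\nu(u)]$, so they are distinct in the finite group $\Gamma/\langle u\rangle$. Since $u$ has infinite order, $\delta\ge1$. Put $l=\lfloor b/(100\delta)\rfloor\ge b/(200\delta)$. If $lA$ did not map onto $\Gamma/\langle u\rangle$, then Lemma~\ref{lem kneser}(i) and \eqref{eq stop} would give
$$|(2l)A|\ge|lA+\{0,u,\dots,lu\}|\ge l^2\rho_0/2>2b .$$
This contradicts \eqref{eq sym}, because $\lambda_B\le b/50$ on $(2l)A$.

It follows that each element of $W=\{\gamma:|\nu(\gamma)|\le\nu(u)\}$ has the form $a+iu$ with $a\in lA$ and $|i|\le l+1$. So $\lambda_B\le0.03b$ on $W$. By averaging, there is $y\in B$ such that $y+\alpha\in B$ for at least $0.97|W|$ elements $\alpha\in W$. The same argument gives an element $y'\in B'$ with the corresponding property.

If $|\nu(\gamma)|\le\nu(u)/2$, then $|W\cap(\gamma-W)|\ge|W|/2$. Hence some $\alpha$ has both $y+\alpha\in B$ and $y'+\gamma-\alpha\in B'$. Thus $T$ covers a closed interval of length $\nu(u)$ with centre $\nu(y+y')\in[0,\nu(T)]$. Absorbing all the terms outside $T$, we find that $U$ covers $[\nu(T),s-\nu(T)]$.
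\end{proof}

By the pigeonhole principle, any $D$ terms over $\Gamma$ contain a nonempty subsequence with sum in $\Gamma'$. So any sequence splits into \emph{blocks}, each with at most $D$ terms and with sum in $\Gamma'$, and a remainder of fewer than $D$ terms.

\begin{lem}\label{lem blocks}
Keep the notation of Lemma~\ref{lem interval}. Let $V$ be a sequence with heights in $[-s/(2D),0)$, such that $U_1V$ is zero-sum free. Then deleting fewer than $D$ suitable terms of $V$ leaves a sequence $V'$ with $|\nu(V')|\le\nu(T)$.
\end{lem}

\begin{proof}
Let $V'$ be the union of the blocks of $V$, and add up these blocks one at a time. The absolute value of the height increases in steps of at most $s/2$. If it ever exceeded $\nu(T)$, then the first sum $\gamma\in\Gamma'$ for which it did so would satisfy $\nu(T)<\nu(-\gamma)\le s-\nu(T)$. Then $-\gamma\in\Sigma(U_1)$, which gives a nonempty zero sum.
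\end{proof}

\section{Proof of Theorem~\ref{thm structure}}

We use induction on $n$. The constant $C$ will be large, and no implied constant in this section depends on it. We may assume $k>C\omega$, since otherwise $S'$ can be empty.

Take $\chi$ and $Y$ from Lemma~\ref{lem character}, so that $|Y|\ge0.9k$. Let $H=\ker\chi$ and $d=|H|$. Lift $Y$ to $\Gamma=\Gamma_\chi$ so that each term has $|\nu(a)|=n\|\chi(a)\|$, and keep the same names for the lifts. Then
\begin{equation}\label{eq total}
\sum_{a\in Y}|\nu(a)|\le C_1n,
\end{equation}
and no nonempty subsequence of $Y$ has its sum in $\Z\kappa$. Put $L=4C_1R$, so that $w(L)\ll\omega$. At most $k/4$ terms of $Y$ have $|\nu(a)|>L$.

\emph{Step 1. Terms of height zero.} Suppose first that at least $k/4$ terms of $Y$ lie in $H$. Lemma~\ref{lem sums} and \eqref{eq psi} give $d\gg n/\omega$. Every other term of $Y$ has $|\nu(a)|\ge d$. So by \eqref{eq total}, all but $O(\omega)$ terms of $S$ lie in $H$. Their number $k'$ is at least $0.9k$, and $d\le n/2$, so $w(d/k')\le\omega/\sqrt{1.8}<0.75\,\omega$. Apply the induction hypothesis in $H$ and extend the resulting character to $G$. In all we have deleted at most $O(\omega)+0.75C\omega\le C\omega$ terms, as required.

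We may now assume that fewer than $k/4$ terms of $Y$ lie in $H$. Then at least $0.4k$ terms have $0<|\nu(a)|\le L$. In particular $d\le L$, and Lemma~\ref{lem sums} shows that only $O(\omega)$ terms lie in $H$. Delete them from $Y$. After replacing $\chi$ by $-\chi$ if necessary, the sequence $U$ of terms with $0<\nu(a)\le L$ has length at least $k/5$.

Apply Lemma~\ref{lem interval} to $U$, and let $\Gamma',D,U_1,T,s$ be as there. We have
$$D\ll\omega,\qquad|T|\ll\omega,\qquad D\psi(k)/900\le s\le C_1n .$$
Put $L'=\psi(k)/(1800C_1)$. Then
\begin{equation}\label{eq step}
DL'\le\tfrac12\min(s,n).
\end{equation}
Since $\psi(k)\ge CR$, we have $L'\ge L$. By \eqref{eq psi} and \eqref{eq total}, only $O(\omega)$ terms of $Y$ have $|\nu(a)|>L'$. Delete these also.

\emph{Step 2. Terms of negative height.} Let $V$ consist of the terms of $Y$ with heights in $[-L',-L)$. By \eqref{eq step} and Lemma~\ref{lem blocks}, $(|V|-D)L\le\nu(T)\le|T|L$. Hence $|V|\ll\omega$.

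Next let $t=\lceil\max(2C_2,144)\,w(L)\rceil$, so that $t\ll\omega$ and $\psi(t)\ge144L$. Suppose that $t$ terms of $Y$ have heights in $[-L,0)$. Apply Lemma~\ref{lem interval} to these terms, with the height $-\nu$, and also to $t$ terms of $U$. We get subsequences $U^-$ and $U^+$, and subgroups of indices $D^-$ and $D^+$, with
$$s^\pm:=|\nu(U^\pm)|\ge4D^\pm L .$$
By symmetry we may assume $s^+\le s^-$. Lemma~\ref{lem blocks}, applied to $U^+$ and $V=U^-$, gives $s^--D^+L\le s^+/4$. So $s^-\le s^+/2$, which is absurd.

Thus only $O(\omega)$ terms of $Y$ have negative height. Let $P$ be the sequence of the remaining terms. It contains $U_1$, its heights lie in $(0,L']$, and $|P|\ge k-O(\omega)$.

\emph{Step 3. The total height.} Let $\Gamma''/\Gamma'$ be the stabilizer of the image of $\Sigma(P)$ in $\Gamma/\Gamma'$. By Lemma~\ref{lem kneser}(ii), fewer than $D$ terms of $P$ lie outside $\Gamma''$. Let $f$ be the least positive integer with $f\kappa\in\Gamma''$. The image of $\Sigma(P)$ contains $0$, hence all of $\Gamma''/\Gamma'$. So some subsequence $W$ of $P$ has $\sigma(W)\equiv f\kappa\pmod{\Gamma'}$. We take $W$ as short as possible. Then $|W|<D$, and $W$ has no term in $\Gamma'$, so it is disjoint from $U_1$.

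Put $\gamma_0=f\kappa-\sigma(W)\in\Gamma'$. By \eqref{eq step}, $\nu(\gamma_0)\ge n/2$. Also $\nu(T)\ll\omega R\le n/C$. Hence $\nu(\gamma_0)\ge\nu(T)$.

Split the terms of $P$ outside $U_1W$ into blocks and a remainder of fewer than $D$ terms. Subtract the sums of the blocks from $\gamma_0$ one at a time, obtaining $\gamma_0,\gamma_1,\dots,\gamma_m\in\Gamma'$. No $\gamma_i$ lies in $\Sigma(U_1)$, since $f\kappa\notin\Sigma(P)$. So no $\nu(\gamma_i)$ lies in the interval $[\nu(T),s-\nu(T)]$. This interval has length at least $s/2$, and by \eqref{eq step} the heights decrease in steps of at most $s/2$. Therefore $\nu(\gamma_m)>s-\nu(T)$.

In other words, the sequence made of $W$, the blocks, and the terms of $U_1$ outside $T$ has height less than $fn$. Let $S'$ consist of its terms in $\Gamma''$. Then $|S'|\ge k-O(\omega)\ge k-C\omega$.

The map $\gamma\mapsto\nu(\gamma)/(fn)\bmod1$ on $\Gamma''$ vanishes on $\Gamma''\cap\Z\kappa=\Z f\kappa$. So it defines a character of the image of $\Gamma''$ in $G$, which extends to a character $\chi'$ of $G$. For each term $a$ of $S'$ we have $\{\chi'(a)\}=\nu(a)/(fn)>0$, and these numbers have sum less than $1$. \qed

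\section{Proof of Theorem~\ref{thm max}}

The injective characters of $\Z/n$ are the maps $a\mapsto ga/n$ with $g\in(\Z/n)^*$. So $\ind(S)$ is the minimum of $\sum_{a\in S}\{\chi(a)\}$ over injective $\chi$. Deleting a term of a minimal zero-sum sequence leaves a zero-sum free sequence. Conversely, appending $-\sigma(S)$ to a nonempty zero-sum free sequence $S$ gives a minimal zero-sum sequence.

\emph{The upper bounds.} Clearly $I(k,n)\le k$. It is therefore enough to prove the following claim.

\begin{quote}
Let $S$ be a zero-sum free sequence of length $k\ge1$ over $\Z/n$. Suppose that $n$ is prime, or that $n$ is composite and $k\ge n/q+q-1$. Then $\ind(S)\ll R=n/k$.
\end{quote}

We may assume $k\ge C'R$, where $C'$ is large in terms of $C$. Apply Theorem~\ref{thm structure} with $h=k$. Then $|S'|\ge k-CR>0$, so $\chi$ is nontrivial. If $\chi$ is injective, then $\ind(S)\le1+CR$. This settles the prime case.

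Otherwise let $H=\ker\chi$, $d=|H|\ge q$ and $N=n/d$. Each term of $S'$ has $\{\chi(a)\}\ge1/N$, so
$$k-CR\le|S'|<N\le n/q<k .$$
It follows that $k<1.1N$, and hence $R\le q\le d<1.1R\le1.1q$. Since $d$ has no prime factor less than $q$, it is prime. Moreover $N\ge C'd/2$. As $q\le d\le N$, we have $n/q+q\ge N+d$, and so
\begin{equation}\label{eq long}
k\ge N+d-1 .
\end{equation}
Fewer than $N-|S'|\le CR$ terms of $S'$ have $\{\chi(a)\}\ge2/N$. Thus the sequence $S_0$ of terms with $\chi(a)=1/N$ has length at least $k-2CR\ge N/2+2d$.

Suppose that $S_0$ does not contain $2d$ disjoint pairs, each made of two different elements. After we remove a maximal family of such pairs, all remaining terms of $S_0$ are equal. So all but $O(R)$ terms of $S$ equal one element $x$. Its multiplicity is less than $\ord(x)$. An injective character sending $x$ to $1/\ord(x)$ then shows that $\ind(S)\le1+O(R)$.

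Suppose instead that there are $2d$ such pairs. We shall contradict \eqref{eq long}. Lift $S$ to $\Gamma_\chi$ so that $z=\nu/d$ takes values in $(-N/2,N/2]$ on the terms. Then $z(\kappa)=N$, and neither $0$ nor $\kappa$ is the sum of a nonempty subsequence. The kernel of $z$ has prime order $d$. By the Cauchy--Davenport theorem, choosing one term from each of $i$ pairs gives at least $\min(d,i+1)$ different sums, all with $z=i$.

Let $Z_+$ be the total of $z$ over the terms with $z>0$. Let $t$ be the number of terms with $z\le0$, and let $-Z_-$ be their total. Then $k\le Z_++t$.

Set aside $d-1$ pairs. They represent every element with $z=d-1$. Among the other terms at least $N/2$ have $z=1$, and all have $|z|\le N/2$. So the values of $z$ on their subsequence sums fill the integer interval $[-Z_-,\,Z_+-2(d-1)]$. Hence every element with $d-1-Z_-\le z\le Z_+-(d-1)$ is the sum of a nonempty subsequence. Since $0$ and $\kappa$ are not,
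$$Z_-\le d-2,\qquad Z_+\le N+d-2 .$$

Now give each term $b$ with $z(b)\le0$ its own set of $|z(b)|$ pairs. Let $X_b$ be the set of sums of $b$ and one term from each of its pairs. Then $X_b\subset\ker z\setminus\{0\}$ and $|X_b|\ge|z(b)|+1$. By Scherk's theorem, the sumset $X=\sum_b(X_b\cup\{0\})$ satisfies
$$1+Z_-+t\le|X|\le d .$$
Put $y=z(\sigma(S)-\kappa)=Z_+-Z_--N$. If $y<0$, then $k\le Z_++t\le N-1+Z_-+t\le N+d-2$.

If $y\ge0$, then $y\le d-2$, so $y$ further pairs are available. Adding one term from each of them to $X$, we see that $\Sigma(S)$ contains at least $\min(d,\,y+1+Z_-+t)$ elements with $z=y$. It does not contain $\sigma(S)-\kappa$, since the complementary subsequence would have sum $\kappa$. Hence $y+1+Z_-+t\le d-1$, and again $k\le Z_++t\le N+d-2$. In both cases we have contradicted \eqref{eq long}, and the claim is proved.

\emph{The lower bound $\min(k,n/k)$, for all $n$.} Since $I(k,n)\ge1$, we may assume $\min(k,n/k)\ge100$. Put
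$$r=\lfloor\min(k,n/k)/4\rfloor,\qquad M=k-1-r,\qquad b_i=M+i\lfloor M/r\rfloor\quad(1\le i\le r).$$
Then $M<b_i\le2M$ and $\sum b_i\le n/2$. So the sequence $S$ made of $M$ copies of $1$ and the terms $-b_1,\dots,-b_r$ is zero-sum free, of length $k-1$. It suffices to show that for every $x\in(0,1)$
$$Mx+\sum_i\{-b_ix\}\ge r/200 .$$
This is clear if $Mx\ge r/100$. If $Mx\le1/4$, then each $\{-b_ix\}$ is at least $1/2$.

In the remaining case the numbers $-b_ix$ form an arithmetic progression whose step $\eta$ satisfies $1/(8r)<\eta<1/100$. This progression meets at most $r\eta+2$ of the intervals $[j,j+1/100)$ with $j\in\Z$. Each of them contains at most $1/(50\eta)$ of its points. These account for at most $17r/50$ points, so at least $r/2$ points have $\{-b_ix\}\ge1/100$.

\emph{The lower bound $k$, for composite $n$ and $k<n/q+q$.} Put $N=n/q\ge q$ and $t=\min(k-1,N-1)$. Then $t\ge(k-1)/2$. If $t<q$, then $k\le2\sqrt n$, and the previous bound suffices.

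Otherwise take the $t$ terms $1+iN$ with $0\le i<t$, together with $k-1-t\le q-1$ copies of $N$. Reduction modulo $N$ shows that a zero-sum subsequence contains none of the first $t$ terms, and then it must be empty. So this sequence is zero-sum free. Under any injective character, $q$ consecutive terms $1+iN$ are sent to $q$ equally spaced points of $\R/\Z$. Their fractional parts add up to at least $(q-1)/2\ge q/4$. The index is therefore at least $\lfloor t/q\rfloor q/4\ge t/8\gg k$. \qed

\section{Proof of Theorem~\ref{thm count}}

We may assume that $n$ is large. Let $p_d(m)$ be the coefficient of $x^m$ in $\prod_{j\ge1}(1-x^j)^{-d}$. We use the classical estimates (see~\cite[Chapters 5 and 6]{And})
\begin{equation}\label{eq HR}
p(m)=\frac{e^{\pi\sqrt{2m/3}}}{4\sqrt3\,m}\left(1+O(m^{-1/2})\right),\qquad p_d(m)\ll_d m^{-(d+3)/4}e^{\pi\sqrt{2dm/3}} .
\end{equation}

\emph{Step 1. Sequences of index $1$.} There are at most $\phi(n)p(n)$ of these. A partition of $m$ is called \emph{practical} if every integer from $1$ to $m$ is a sum of some of its parts. Erd\H os and Szalay~\cite{ES} proved that all but $O(p(m)/\sqrt m)$ partitions of $m$ are practical. Adding a part $1$ to the practical partitions of $n-1$, we get $p(n)(1-O(n^{-1/2}))$ partitions $1=a_1\le a_2\le\cdots$ of $n$ with $a_{i+1}\le a_1+\cdots+a_i$ for all $i\ge1$.

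For such a partition, suppose that a unit $g\in[1,n-1]$ satisfies $\sum(ga_i)_n=n$. If $(ga_j)_n=ga_j$ for all $j\le i$, then $ga_{i+1}\le g(a_1+\cdots+a_i)<n$. By induction $(ga_i)_n=ga_i$ for all $i$, and so $g=1$. The unit multiples of these partitions are therefore all distinct. Hence the number of minimal zero-sum sequences of index $1$ is $\phi(n)p(n)(1+O(n^{-1/2}))$.

It remains to show that $O(\phi(n)p(n)n^{-\theta})$ sequences have index greater than $1$. Since $\phi(n)\gg\sqrt n$, we may discard $O(p(n))$ sequences.

\emph{Step 2. Counting positive sequences.} Put
$$\beta=\frac{\pi}{\sqrt{6n}},\qquad E=e^{2\beta n}\asymp n\,p(n),\qquad Z_d=\prod_{j\ge1}(1-e^{-\beta dj})^{-d}.$$
In a graded group whose kernel has order $d$, the sum of $e^{-\beta\nu(P)}$ over all positive sequences $P$ is $Z_d$. Forbidding an element $\gamma$ multiplies this sum by $1-e^{-\beta\nu(\gamma)}\le\beta\nu(\gamma)$. So for any finite set $\Omega$ of elements of positive height,
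\begin{equation}\label{eq count}
\#\{P\text{ positive}:\ \nu(P)\le x,\ P\text{ has no term in }\Omega\}\le e^{\beta x}Z_d\prod_{\gamma\in\Omega}\beta\nu(\gamma).
\end{equation}
The formula $\log Z_d=\sum_{m\ge1}d/(m(e^{\beta dm}-1))$ shows that $Z_d$ decreases with $d$. For $\Phi(t)=\prod_{j\ge1}(1-e^{-tj})^{-1}$, the transformation law of the Dedekind eta function reads
$$\Phi(t)=\sqrt{t/2\pi}\;e^{\pi^2/(6t)-t/24}\,\Phi(4\pi^2/t).$$
Since $\pi^2/(6\beta)=\beta n$, it gives
\begin{equation}\label{eq Zd}
Z_d\le e^{\beta n}(\beta d/6)^{d/2}\qquad(\beta d\le1).
\end{equation}

\emph{Step 3. Typical sequences.} Let $S$ be a minimal zero-sum sequence over $\Z/n$, and let $h=\lceil n^{1/5}\rceil$. Delete one term. By Lemma~\ref{lem sums}, only $O(\sqrt{n/h})=O(n^{2/5})$ values occur more than $h$ times in what remains. Delete all copies of these values, and let $k$ be the number of terms left. If $k\ge1$, apply Theorem~\ref{thm structure}. The number of further terms that it deletes is at most $\min(k,C\sqrt{nh/k})\ll n^{2/5}$. Lift the surviving terms to $\Gamma_\chi$ with heights in $(0,n)$. At most $n^{0.08}$ of them have height above $n^{0.92}$, and we delete those too.

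We have written $S=PX$, where $X$ takes $O(n^{2/5})$ distinct values, and $P$ lifts to a positive sequence over $\Gamma_\chi$ with $\nu(P)<n$ and all heights at most $n^{0.92}$. (If $P$ is empty, $\chi$ is arbitrary.) Fix one such decomposition for each $S$. The number of possible pairs $(\chi,X)$ is $\exp(O(n^{2/5}\log n))\le\exp(n^{0.41})$.

Put $d=|\ker\chi|$ and $M=n^{0.48}$. Call $S$ \emph{typical} if the following conditions hold.
\begin{enumerate}
\item[(a)] $d\le n^{0.42}$.
\item[(b)] $\nu(P)\ge n-n^{0.92}$.
\item[(c)] At most $M/100$ elements of $\Gamma_\chi$ with height in $(0,2M]$ are missing from $P$.
\end{enumerate}
Fix $\chi$, and apply \eqref{eq count}, \eqref{eq Zd} and the monotonicity of $Z_d$. If (a) fails, there are at most $E\exp(-n^{0.42})$ choices for $P$. At most $E\exp(-\beta n^{0.92})\le E\exp(-n^{0.42})$ sequences $P$ violate (b). At most $4^M(2\beta M)^{M/100}E\le E\exp(-n^{0.42})$ violate (c). So only $O(p(n))$ sequences $S$ are not typical, and we discard them.

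\emph{Step 4. Lifting a typical sequence.} Let $S$ be typical. We first show that $P$ covers $[M,\nu(P)-M]$. Let $T$ contain one copy of each value of $P$ of height at most $M$, so that $\nu(T)\le M^2$. Suppose $M/4\le\nu(\gamma)\le7M/4$. There are at least $M/4-2d$ elements $\alpha$ such that both $\alpha$ and $\gamma-\alpha$ have height in $(0,M]$. At most two of them satisfy $2\alpha=\gamma$, since the kernel of $\nu$ is cyclic. By (c), $\gamma$ is the sum of two different terms of $T$. Thus $T$ covers $[M/4,7M/4]$.

By (a) and (c), at least $M/3$ terms of $P$ have height in $(M,3M/2]$. After absorbing them we cover an interval of length at least $M^2/3>n^{0.92}$. We can then absorb all remaining terms. So $P$ covers $[M/4,\nu(P)-\nu(T)]$, which contains $[M,\nu(P)/2]$. Passing to complementary subsequences, we see that $P$ covers $[M,\nu(P)-M]$.

Let $W$ be a nonempty subsequence of $X$. No lift of $-\sigma(W)$ has height in $[M,\nu(P)-M]$, since otherwise $W$ and a proper subsequence of $P$ would together have sum zero in $\Z/n$. By (b), $\sigma(W)$ therefore has a lift with height in
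$$J=(-M,\,2n^{0.92}).$$
In particular we can lift each term of $X$ with height in $J$. Two integers in $J$ and $J+J$ that are congruent modulo $n$ are equal. So induction on $|W|$ shows that $\nu(W)\in J$ for every subsequence $W$ of the lifted $X$.

We have now lifted all of $S$. Its sum is a multiple of $\kappa$ with height in $\nu(P)+J$, so it equals $\kappa$. Write the lifted sequence as $P^+V$, where $P^+$ is positive and the terms of $V$ have height at most $0$. Then
$$\nu(V)=-Q,\qquad\nu(P^+)=n+Q,\qquad0\le Q<M .$$
If $d=1$ and $Q=0$, then $S$ has index $1$. So it remains to count the sequences with $(d,Q)\ne(1,0)$.

\emph{Step 5. The count.} Fix $\chi$ and $Q$. The terms of $V$ of height $0$ form a zero-sum free sequence in a group of order $d$. There are fewer than $d$ of them, so they can be chosen in at most $4^d$ ways. Number the $d$ elements of height $-dj$ by the integers in $(d(j-1),dj]$. This encodes the other terms of $V$ by a partition of an integer not exceeding $Q$, so they can be chosen in at most $2^Q$ ways.

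Suppose $Q>0$, and put $\gamma=-\sigma(V)$. Then $\gamma\notin\Sigma(P^+)$, because $S$ is minimal and the whole lifted sequence has nonzero height. We now pair off parts, as in the study of partitions without a given subsum~\cite{ENS}. The sequence $P^+$ omits $\gamma$. It also omits one element from each pair $\{\alpha,\gamma-\alpha\}$ with $0<\nu(\alpha)<Q$ and $2\alpha\ne\gamma$. So it omits at least $1+(Q-d-2)/2=(Q-d)/2$ of the $Q$ elements with height in $(0,Q]$.

Both $\beta d$ and $\beta Q$ are at most $2n^{-0.02}$. By \eqref{eq count} and \eqref{eq Zd}, for every $Q\ge0$ the number of sequences $P^+V$ is at most
$$4^{d+Q}\,e^{\beta Q}\,E\,(2n^{-0.02})^{\max(d,Q)/2}\le E\left(16\,n^{-0.005}\right)^{d+Q}.$$
There are $n$ characters. Hence all pairs with $d+Q>1000$ together contribute $O(nE\cdot n^{-5})=O(p(n))$ sequences.

Finitely many pairs $(d,Q)$ remain. For each of them $d\mid n$, there are $\phi(n/d)\le\phi(n)$ choices of $\chi$, and there are $O(1)$ choices of $V$. If $d\ge2$, then by \eqref{eq HR} the number of choices for $P^+$ is at most
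$$p_d\left(\frac{n+Q}{d}\right)\ll p(n)\,n^{-(d-1)/4}\le p(n)\,n^{-\theta}.$$
Here we used that $d\ge3$ when $n$ is odd. If $d=1$ and $Q\ge1$, then $P^+$ is a partition of $n+Q$ with no part equal to $Q$. The number of these is $p(n+Q)-p(n)\ll p(n)n^{-1/2}$.

Altogether $O(\phi(n)p(n)n^{-\theta})$ minimal zero-sum sequences have index greater than $1$. With Step 1, this proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{And} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{CFS} S. T. Chapman, M. Freeze and W. W. Smith, Minimal zero-sequences and the strong Davenport constant, \emph{Discrete Math.} 203 (1999), 271--277.

\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, Subset sums, completeness and colorings, arXiv:2104.14766.

\bibitem{DEN} J. Dixmier, P. Erd\H os and J.-L. Nicolas, Sur le nombre d'invariants fondamentaux des formes binaires, \emph{C. R. Acad. Sci. Paris S\'er. I} 305 (1987), 319--322.

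\bibitem{EH} P. Erd\H os and H. Heilbronn, On the addition of residue classes mod $p$, \emph{Acta Arith.} 9 (1964), 149--159.

\bibitem{ENS} P. Erd\H os, J.-L. Nicolas and A. S\'ark\"ozy, On the number of partitions of $n$ without a given subsum (I), \emph{Discrete Math.} 75 (1989), 155--166.

\bibitem{ES} P. Erd\H os and M. Szalay, On some problems of J. D\'enes and P. Tur\'an, in \emph{Studies in Pure Mathematics}, Birkh\"auser, 1983, 187--212.

\bibitem{Gao} W. D. Gao, Zero sums in finite cyclic groups, \emph{Integers} 0 (2000), A12.

\bibitem{Ge} F. Ge, Solution to the index conjecture in zero-sum theory, \emph{J. Combin. Theory Ser. A} 183 (2021).

\bibitem{HW} J. C. Harris and D. L. Wehlau, Non-negative integer linear congruences, arXiv:math/0409489.

\bibitem{Kac} V. G. Kac, Root systems, representations of quivers and invariant theory, in \emph{Invariant Theory (Montecatini, 1982)}, Lecture Notes in Math. 996, Springer, 1983, 74--108.

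\bibitem{KL} P. Lemke and D. Kleitman, An addition theorem on the integers modulo $n$, \emph{J. Number Theory} 31 (1989), 335--345.

\bibitem{LYYZ} H. Li, P. Yuan, S. Yuan and W. Zhang, A multiplicative Fourier proof of the length-four index conjecture, arXiv:2608.12310.

\bibitem{NV} H. H. Nguyen and V. H. Vu, Classification theorems for sumsets modulo a prime, \emph{J. Combin. Theory Ser. A} 116 (2009), 936--959.

\bibitem{O} J. E. Olson, Sums of sets of group elements, \emph{Acta Arith.} 28 (1975), 147--156.

\bibitem{Pom} K. Pommerening, The indecomposable solutions of linear congruences, arXiv:1703.03708.

\bibitem{P} V. Ponomarenko, Minimal zero sequences of finite cyclic groups, \emph{Integers} 4 (2004), A24.

\bibitem{Sar} A. S\'ark\"ozy, Finite addition theorems II, \emph{J. Number Theory} 48 (1994), 197--218.

\bibitem{SC} S. Savchev and F. Chen, Long zero-free sequences in finite cyclic groups, \emph{Discrete Math.} 307 (2007), 2671--2679.

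\bibitem{Sch} P. Scherk, Distinct elements in a set of sums, \emph{Amer. Math. Monthly} 62 (1955), 46--47.

\bibitem{SV} E. Szemer\'edi and V. H. Vu, Long arithmetic progressions in sum-sets and the number of $x$-sum-free sets, \emph{Proc. London Math. Soc.} 90 (2005), 273--296.

\bibitem{TVb} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{TV} T. Tao and V. Vu, John-type theorems for generalized arithmetic progressions and iterated sumsets, \emph{Adv. Math.} 219 (2008), 428--449.

\bibitem{Y} P. Yuan, On the index of minimal zero-sum sequences over finite cyclic groups, \emph{J. Combin. Theory Ser. A} 114 (2007), 1545--1551.

\bibitem{YL} P. Yuan and Y. Li, Long unsplittable zero-sum sequences over a finite cyclic group, \emph{Int. J. Number Theory} 12 (2016), 979--993.

\bibitem{ZYL} X. Zeng, P. Yuan and Y. Li, On the structure of long unsplittable minimal zero-sum sequences, \emph{Acta Arith.} 176 (2016).

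\end{thebibliography}

\end{document}
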